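\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\cd}{\operatorname{cdim}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
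\newcommand{\F}{\mathbb{F}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fh}{\mathfrak h}
\renewcommand{\phi}{\varphi}

\title{Grassmannians of arbitrary unitary involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For an arbitrary central simple algebra with a unitary involution, we
decompose the essential motive of every unitary grassmannian into
indecomposable summands, compute its canonical $2$-dimension, and decide
when it is $2$-incompressible. The answers are given in terms of finite sets
of integers similar to the $J$-invariant. In characteristic $\ne2$, we show
that these sets can be read off from the hermitian form obtained by generic
splitting of the algebra.
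\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout the paper, $F$ is a field, $K$ is a separable quadratic field
extension of $F$, and $A$ is a central simple $K$-algebra of degree $n$ with
an $F$-linear unitary involution $\tau$. For $1\leq r\leq n/2$, the
{\em unitary grassmannian} $X_r$ is the $F$-variety of $\tau$-isotropic right
ideals of reduced dimension $r$. It has dimension $r(2n-3r)$. We write $Y_r$
for the Weil transfer to $F$ of the variety of all right ideals of reduced
dimension $r$, and $\ind_2A$ for the $2$-primary part of the Schur index.
Motives are Chow motives with coefficients in $\F_2$. The {\em essential
motive} $M_r$ is what remains of the motive of $X_r$ after removal of the
summands coming from $K$-varieties.

When $A$ is split, $\tau$ is adjoint to a hermitian form $h$. Karpenko
\cite[Theorem 8.1]{gug} proved that for {\em generic} $h$ every $M_r$ is
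indecomposable and every $X_r$ is $2$-incompressible.\footnote{This means
that the canonical $2$-dimension $\cd_2X_r$ equals $\dim X_r$, see
\cite{canondim}.}
For arbitrary $h$, the case $r=1$ is treated by Semenov and Zainoulline
\cite{SZ}, and the case of maximal $r$ by Fino \cite{Fino}. For non-split $A$,
Geldhauser and Zhykhovich \cite{GZ} decompose the generically quasi-split
varieties modulo norms, and Karpenko \cite{ugda} proves $2$-incompressibility
of certain $X_r$ when $A$ is a division algebra of $2$-power degree.

Our main result, Theorem \ref{main}, has no hypothesis on $\tau$, $A$, $r$, or
the characteristic. We consider the pairs $(d,s)$ which occur as the Schur
index and the Witt index over $2$-special extensions of $F$. To each of them
we attach an indecomposable motive $U_{d,s}$ and a set of integers $J_{d,s}$,
which records the rationality of $s/d$ explicit classes. The theorem gives the
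number of copies of every shift of $U_{d,s}$ in $M_r$ as the rank of an
explicit linear map, and shows that there are no other summands. It also gives
a closed formula for $\cd_2X_r$ and a necessary and sufficient condition for
$2$-incompressibility.

For a hermitian form $h$ we have $d=1$, and $J_s(h):=J_{1,s}$ is a subset of
$[0,\,s-1]$. The outcome is then very simple: a shift of $U_{1,s}$ occurs in
$M_r$ if and only if
$$
s-\#J_s(h)\leq r\leq s.
$$
This yields the exact ranges of $r$ for which $M_r$ is indecomposable and for
which $X_r$ is $2$-incompressible (Theorem \ref{forms}). Karpenko's theorem is
the case where all the sets $J_s(h)$ are empty, and Example \ref{generic}
gives a short proof that they are empty for generic $h$.

The second main result, Theorem \ref{descent}, reduces involutions to
hermitian forms in characteristic $\ne2$. If $h$ is the hermitian form given
by $\tau$ over the generic splitting field $F(Y_1)$ of $A$, then
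$$
J_{d,s}=\{b\;|\;\;db+d-1\in J_s(h)\}.
$$
So $\ind_2A$ and the sets $J_s(h)$ determine all multiplicities and all
canonical $2$-dimensions over $F$, although these do change over $F(Y_1)$
(Example \ref{deg4}). The Isotropy Theorem of Karpenko and Zhykhovich
\cite{KZ}, which we use, is the corresponding statement for the Witt index.
We do not prove Theorem \ref{descent} in characteristic $2$, and we do not
determine which families of sets $J_{d,s}$ occur.

The sets $J_{d,s}$ descend from Vishik's $J$-invariant \cite{Vishik}. The
closest earlier construction is due to Lavrenov, Sechin, and Zhykhovich
\cite{LSZ}. Using quotients of Chow rings, they attach to a quadratic form in
characteristic $\ne2$ {\em intermediate $J$-invariants}, which encode the
shifts of the upper motive of an orthogonal grassmannian in the motive of that
grassmannian. Our $J_s(h)$ is their hermitian counterpart. In view of
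\cite[Corollary 9.3]{gug}, we claim no novelty for the formula for $\cd_2X_r$
when $A$ is split. What we add is the count of all the other essential
summands, the case of arbitrary Schur index, and the descent from $F(Y_1)$.
For the ordinary $J$-invariant of a group of inner type, the effect of
splitting a Tits algebra was found by Zhykhovich \cite{Zh}. There the algebra
splits over the function field of the variety, which for us is the case $d=1$.

We begin in Section \ref{algebra} with the linear algebra needed to state the
answer. Section \ref{numerical} explains how to count upper motives by working
modulo numerical equivalence, in the spirit of \cite{Viso}, \cite{DQ}, and
\cite{PS}. The numerical Chow rings of unitary grassmannians are computed in
Section \ref{rings}, and the rational classes we need in Section
\ref{rational}. The main theorem is proved in Section \ref{motives} and
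applied to hermitian forms in Section \ref{hermitian}.

The last two sections deal with descent. Additive transfers from a splitting
field of $A$ give only numerically trivial classes when $d>1$. In Section
\ref{frames} we therefore construct a multiplicative transfer, using the
variety of orthogonal frames of a generic hermitian form. In Section
\ref{splitting} its computation is reduced to the fact that an Euler number of
this variety is odd, much as in Rattray's theorem \cite{Rattray} on odd
self-maps of a sphere.

\section{An exterior algebra}
\label{algebra}

We fix integers $1\leq p\leq t$ and $m\geq2t$. Let $B$ be the universal
commutative $\F_2$-algebra over which $T^t$ has a monic divisor
$w(T)=T^p+w_1T^{p-1}+\dots+w_p$. This is the modulo $2$ Chow ring of the
grassmannian of $p$-planes in a $t$-space, the $w_i$ being the Chern classes
of the tautological bundle \cite[Chapter 14]{Fulton}. We set
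$E:=B[T]/(w(T))$ and let $\sigma:E\to B$ be the coefficient at $T^{p-1}$ in
the basis $1,T,\dots,T^{p-1}$. The elements $\sigma(T^{p-1+i})$ are the Segre
classes; they generate $B$.

Let $C=C_{p,t}$ be the exterior algebra of the $B$-module $E$, and let
$z:E\to C$ be the inclusion. The $\F_2$-algebra $C$ is commutative of
dimension $2^p\binom tp$. Since $w_p^{t-p}$ is the class of a point, every
non-zero ideal of $C$ contains
\begin{equation}
\label{socle}
z(T^{t-p})\cdots z(T^{t-1})=w_p^{t-p}z(1)\cdots z(T^{p-1}).
\end{equation}
We grade $C$ by {\em weight}: $w_i$ has weight $2i$ and $z(T^a)$ has weight
$2(m-t-p+a)+1$.

For $a\in[0,\,t-1]$, let $\partial_a$ be the $B$-linear derivation of $C$ with
$$
\partial_az(f)=\sigma(T^{t-1-a}f).
$$
These derivations commute. For $S\subset[0,\,t-1]$ we set
$\partial_S:=\prod_{a\in S}\partial_a$.

\begin{lemma}
\label{partial}
We have $\partial_S\ne0$ if and only if $\#S\leq p$. The common kernel of all
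$\partial_a$ is $B$.
\end{lemma}

\begin{proof}
The map $\partial_S$ lowers the exterior degree by $\#S$, so it vanishes for
$\#S>p$. For the converse we may enlarge $S$ to have $p$ elements. Then
$\partial_S$ takes $z(1)\cdots z(T^{p-1})$ to
$\det\big(\sigma(T^{t-1-a+j})\big)_{a\in S,\;0\leq j<p}$. By the Giambelli
formula this is a Schubert class, hence non-zero. The last statement holds
because the maps $f\mapsto\sigma(T^kf)$, $0\leq k<p$, form a basis of the dual
of $E$.
\end{proof}

For $p=t$ we have $B=\F_2$, the algebra $C$ is exterior on the elements
$z_a:=z(T^a)$, $0\leq a<t$, and $\partial_a=\partial/\partial z_a$. We write
$\Lambda(J)$ for the subalgebra generated by the $z_a$ with $a\in J$. The next
lemma is modelled on the proof of \cite[Main Theorem 5.8]{Vishik}.

\begin{lemma}
\label{stable}
A graded subalgebra $R\subset C_{t,t}$ stable under all $\partial_a$ equals
$\Lambda(J)$, where $J=\{a\;|\;z_a\in R\}$.
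\end{lemma}

\begin{proof}
Otherwise take a homogeneous $y\in R\setminus\Lambda(J)$ of minimal weight.
All its derivatives lie in $\Lambda(J)$. So a monomial of $y$ containing some
$z_b$ with $b\notin J$ contains no other variable. The variables have distinct
weights, so $y\in z_b+\Lambda(J)$. Hence $z_b\in R$, a contradiction.
\end{proof}

Finally, let $e$ be a power of $2$ dividing $t$. Modulo $u^e$, the polynomial
$w(T+u)$ divides $(T+u)^t=T^t$. This gives a homomorphism $B\to B[u]/(u^e)$.
Its extension $E\to E[u]/(u^e)$ by $T\mapsto T+u$ commutes with $\sigma$. We
obtain a ring homomorphism $\theta:C\to C[u]/(u^e)$ such that
$$
\theta\sigma(f)=\sigma\big(f(T+u)\big),\quad
\theta z(f)=z\big(f(T+u)\big)\quad\text{for }f\in\F_2[T].
$$
We write $\theta_e:C\to C$ for the coefficient of $\theta$ at $u^{e-1}$. Thus
$\theta_1$ is the identity.

\section{Numerical Chow rings and upper motives}
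\label{numerical}

A field is {\em $2$-special} if the degrees of its finite extensions are
powers of $2$. Every field has a {\em $2$-special closure}, a $2$-special
field which is a union of extensions of odd degree \cite[\S101]{EKM}. A
variety over a $2$-special field $L$ is {\em anisotropic} if it has no
rational point. All its closed points then have even degree.

We write $\Ch$ for $\CH/2$. For a smooth projective $L$-variety $Z$, let
$\Num(Z)$ be the quotient of $\Ch(Z)$ by the kernel of the pairing
$(a,b)\mapsto\deg(ab)\in\F_2$. These rings have pull-backs and push-forwards,
and they vanish on anisotropic varieties. If $Z$ is connected and has a
rational point, the pull-back to any such point is the projection
$\varepsilon:\Num(Z)\to\F_2$ to codimension $0$.

We call $Z$ {\em good} if its motive is a sum of Tate motives and of shifts of
motives of anisotropic smooth projective varieties. Products of good varieties
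are good. The definition gives at once:

\begin{lemma}
\label{good}
Let $Z$ be good. The Tate summands provide a basis of $\Num(Z)$, and
$\Num(Z\times Z_1)=\Num(Z)\otimes\Num(Z_1)$ for any smooth projective $Z_1$.
There is an anisotropic smooth projective variety $Z'$, possibly disconnected,
such that every element in the kernel of $\Ch(Z)\to\Num(Z)$ is a push-forward
from $Z\times Z'$.
\qed
\end{lemma}

In the rest of this section, $X$ and $Z$ are products of some of the
$F$-varieties $X_r$ and $Y_r$. All field extensions of $F$ in this paper,
other than algebraic closures, are taken linearly disjoint from $K$.

\begin{rem}
\label{harmless}
Let $\bar Z$ be $Z$ over an algebraic closure. The image of $\Ch(Z)$ in
$\Ch(\bar Z)$ does not change under purely transcendental extensions of the
base field. Nor does it change under extensions of odd degree: the Galois
action on $\Ch(\bar Z)$ factors through the group of $K/F$, so a cycle and its
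norm have the same image. Such extensions therefore do not affect questions on
the parity of intersection numbers.
\end{rem}

Let $L$ be a $2$-special closure of $F(X)$. We will see in Lemma \ref{count}
that $X_L$ and $Z_L$ are good. We abbreviate $\Num(Z_L)$ to $\Num(Z)$ and write
$R(Z)\subset\Num(Z)$ for the image of $\Ch(Z)$, the subring of {\em rational}
classes. For $F\subset F'\subset L$, the subring $R_{F'}(Z)$ is defined
similarly. If $X'$ is $X$ or a factor of $X$, the restriction
$\Ch(X'\times Z)\to\Ch(Z_{F(X')})$ is surjective, so that
\begin{equation}
\label{fiber}
R_{F(X')}(Z)=(\varepsilon\otimes1)R(X'\times Z).
\end{equation}
By Remark \ref{harmless}, every $y\in\Num(Z)$ therefore has a {\em lift}, that
is, an element $\tilde y\in R(X\times Z)$ with
$(\varepsilon\otimes1)\tilde y=y$.

We use the Krull-Schmidt principle and the following properties of the
{\em upper motive} $U(X)$, see \cite[\S2]{upper} and \cite{outer}. An
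endomorphism of $U(X)$ is invertible if and only if its multiplicity is $1$.
Two projective homogeneous varieties have isomorphic upper motives if and only
if each has a $0$-cycle of odd degree over the function field of the other.
By \cite[\S5]{canondim}, $\cd_2X=\dim U(X)$, and $\dim X-\cd_2X$ is the largest
$j$ such that $U(X)(j)$ is a summand of the motive $M(X)$.

\begin{prop}
\label{multiplicity}
Let $c\in R(X)$ be a non-zero homogeneous element of maximal codimension, and
let $\pr:X\times Z\to Z$ be the projection.
\begin{enumerate}
\item For $y\in\Num(Z)$, the product $c\tilde y$ does not depend on the lift.
\item The number of copies of $U(X)(j)$ in $M(Z)$ is the dimension of the
codimension $j$ component of the image of the map $y\mapsto\pr_*(c\tilde y)$.
\item $\cd_2X=\dim X-\codim c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose homogeneous lifts of a homogeneous basis $\{y_i\}$ of $\Num(Z)$ and
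of the dual basis $\{y_i^*\}$. The $\tilde y_i$ form a basis of
$\Num(X\times Z)$ over $\Num(X)$. The push-forwards to $X$ of the products
$\tilde y_i\tilde y_j^*$ form a matrix over $R(X)$. It is invertible over
$R(X)$ because $\varepsilon$ takes it to the identity. Pairing with the
$\tilde y_j^*$, we see that the coordinates of any rational class in the basis
$\{\tilde y_i\}$ are rational. For the difference of two lifts of $y$ they lie
in $R^{>0}(X)$, which is killed by $c$.

(2) The number in question is the rank of the pairing
$(\alpha,\beta)\mapsto\mult(\beta\circ\alpha)$ between morphisms
$\alpha:M(X)(j)\to M(Z)$ and $\beta:M(Z)\to M(X)(j)$. Indeed, this rank is
additive with respect to decompositions of $M(Z)$, equals $1$ for $U(X)(j)$,
and equals $0$ for any other indecomposable motive. We have
$\mult(\beta\circ\alpha)=\deg(\alpha'\cdot\pr_*\beta^t)$, where the
restriction $\alpha'$ of $\alpha$ to $Z_{F(X)}$ is an arbitrary class of
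dimension $j$. So the rank is the dimension of the codimension $j$ component
of $\pr_*R(X\times Z)$.

It remains to show that $\pr_*R(X\times Z)=\pr_*\big(cR(X\times Z)\big)$. Let
$\gamma\in R(X\times X)$ be a homogeneous lift of a class $c^*$ with
$\deg(cc^*)=1$. The push-forward of $\gamma\cdot(1\otimes c)$ to the first
factor is $1$. Hence for $\xi\in R(X\times Z)$, the rational class
$\xi':=\pr_{23*}(\pr_{12}^*\gamma\cdot\pr_{13}^*\xi)$ satisfies
$\pr_*(c\xi')=\pr_*\xi$.

(3) For $Z=X$, the diagonal shows that $\pr_*R(X\times X)=R(X)$. So $\codim c$
is the largest shift of $U(X)$ in $M(X)$.
\end{proof}

\section{Grassmannians over a $2$-special field}
\label{rings}

In this section the base field is a $2$-special extension $L$ of $F$. We write
$A_L=\End_DV$, where $D$ is a division algebra of degree $d$ with a unitary
involution and $V$ is a right $D$-space of dimension $m=n/d$. The involution
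$\tau_L$ is adjoint to a hermitian form $\fh$ on $V$, see \cite[\S4]{KMRT}.
Let $t$ be the Witt index of $\fh$, and let $W,W'\subset V$ be totally
isotropic subspaces of dimension $t$ in duality. We write $W_k$ for a
$k$-dimensional subspace of $W$.

Right ideals of $A_L$ correspond to submodules of $V$. So $P(V):=Y_d$ is the
variety of $D$-lines in $V$, and $Q_p:=X_{dp}$ is the variety of totally
isotropic $D$-subspaces of dimension $p$. Let $G_p(W)\subset Q_p$ be the
variety of those contained in $W$. We regard the tautological bundles $\cL$ on
$P(V)$ and $\cT$ on $Q_p$ as vector bundles over $L$, of ranks $2d^2$ and
$2d^2p$. A class of codimension $d^2i$ is said to have {\em weight} $i$. The
top Chern class is denoted by $\eu$.

\begin{lemma}
\label{count}
All $X_r$ and $Y_r$ are good. We have $\dim\Num(P(V))=m$,
$\dim\Num(G_p(W))=\binom tp$, and $\dim\Num(Q_p)=2^p\binom tp$. For the variety
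of all flags of subspaces of given dimensions in a $D$-space, $\Num$ is
concentrated in even weights.
\end{lemma}

\begin{proof}
We use the Bia\l ynicki-Birula decomposition \cite[\S3]{Brosnan}: the motive
of a smooth projective variety with a $\mathbb G_{\mathrm m}$-action is the sum
of the motives of the components of the fixed locus, each shifted by the rank
of the positive part of its normal bundle.

For $X_r$, we act by the characters $1,\dots,t$ on a basis of $W$, by their
negatives on the dual basis of $W'$, and trivially on the anisotropic space
$(W+W')^\perp$. The rational fixed points are the totally isotropic subspaces
spanned by basis vectors. They are isolated, and all other components of the
fixed locus are anisotropic. For varieties of all subspaces or flags, we act
by distinct characters on a basis. The rational fixed points are the
coordinate flags, and they are isolated. The eigenspaces in their tangent
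spaces are sums of copies of $D$, so the shifts are divisible by $2d^2$.
\end{proof}

Set $x:=\eu(\cL)$. The dual of $\cL$ is $\Hom_D(\cL,D)$, so $x^i$ is the class
of the lines in a subspace of codimension $i$. Therefore
$\Num(P(V))=\F_2[x]/(x^m)$, and the total Chern class of $\cL$ is $1+x$. On
$P(V)\times P(V)$, restriction to the two factors shows that
\begin{equation}
\label{sum}
\eu\Hom_D(\cL_1,\cL_2)=x_1+x_2.
\end{equation}
The same holds for the bundle of sesquilinear pairings $\cL_1\times\cL_2\to D$.

From now on $1\leq p\leq t$. The class $l:=[P(W)]\in\Num(Q_1)$ has odd weight
$2(m-t)-1$, and $\deg(lx^{t-1})=1$. The classes $x^a$ and $lx^a$, $0\leq a<t$,
are thus non-zero of distinct weights. By Lemma \ref{count} they form a basis.
Comparing weights, we get $x^t=0$, $l^2=0$, and $l=[P(W')]$. The class of the
diagonal of $Q_1$ is
\begin{equation}
\label{diagonal}
\sum_{a=0}^{t-1}\big(x^a\otimes lx^{t-1-a}+lx^a\otimes x^{t-1-a}\big).
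\end{equation}

Let $P(\cT)\subset Q_p\times Q_1$ be the incidence variety and
$\pi:P(\cT)\to Q_p$ the projection. We omit the pull-back from $Q_1$ to
$P(\cT)$ in the notation.

\begin{lemma}
\label{tuples}
Let $a_1,\dots,a_p\in\Num(Q_1)$.
\begin{enumerate}
\item The scheme $\Gamma\subset Q_1^p$ of pairwise orthogonal tuples is smooth
of the expected codimension at linearly independent tuples, and
$$
\deg(\pi_*a_1\cdots\pi_*a_p)=
\deg\Big((a_1\otimes\dots\otimes a_p)\prod_{i<j}(x_i+x_j)\Big).
$$
\item For $p\leq p'\leq t$, the incidence correspondence from $Q_p$ to
$Q_{p'}$ takes $\pi_*a_1\cdots\pi_*a_p$ to the product of the same name.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $\pi_*a_1\cdots\pi_*a_p$ is the push-forward of
$a_1\otimes\dots\otimes a_p$ from the $p$th fiber power of $P(\cT)$ over $Q_p$.

(1) The map taking a tuple of vectors to its Gram matrix is smooth at
independent tuples, which gives the first claim. The fiber power maps to
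$\Gamma$, isomorphically over the independent tuples. This map is surjective.
Indeed, over an algebraic closure a point of $Q_p$ is a flag of dimensions
$(dp,n-dp)$ in an $n$-space, and points $(\ell_i\subset H_i)$ of $Q_1$ are
pairwise orthogonal when $\sum\ell_i\subset\bigcap H_i$. A flag of dimensions
$(dp,n-dp)$ can be inserted between these two spaces. So $\Gamma$ is
irreducible and generically reduced of the expected codimension. Its class is
$\prod_{i<j}(x_i+x_j)$ by (\ref{sum}).

(2) The variety of tuples $(\ell_1,\dots,\ell_p\subset I\subset I')$ with
$I\in Q_p$ and $I'\in Q_{p'}$ maps birationally onto the $p$th fiber power of
the incidence variety over $Q_{p'}$.
\end{proof}

\begin{prop}
\label{ring}
There is a weight-preserving isomorphism of rings $C_{p,t}\to\Num(Q_p)$ taking
$\sigma(f)$ to $\pi_*(f(x))$ and $z(f)$ to $\pi_*(lf(x))$ for $f\in\F_2[T]$.
\end{prop}

\begin{proof}
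Let $w_i\in\Num(Q_p)$ be the Chern class of $\cT$ of weight $2i$. The Chern
class of $\cT/\cL$ of weight $2p$ vanishes, which means that $w(x)=0$ on
$P(\cT)$. We have $\pi_*x^i=0$ for $i<p-1$ and $\pi_*x^{p-1}=1$. Hence
$1,\dots,x^{p-1}$ are independent over $\Num(Q_p)$, and $x^t=0$ implies that
$w(T)$ divides $T^t$. We get a homomorphism $B\to\Num(Q_p)$ with the required
values on $\sigma(f)$. It is injective because $w_p^{t-p}$ restricts to the
class of a point on $G_p(W)$.

To extend it to $C$, we have to show that the square $y$ of $\pi_*(lx^a)$ is
zero. This is clear for $p=1$, and by Lemma \ref{tuples}(2) we may assume
$p=2$. Let $\mathbb G_{\mathrm m}$ act by the characters $1,0,-1$ on $W$,
$(W+W')^\perp$, $W'$. Three components of the fixed locus in $Q_2$ have
rational points: $G_2(W)$, $G_2(W')$, and the variety
$H\subset P(W)\times P(W')$ of orthogonal pairs. The last one is a variety of
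flags in $W$, of dimension $d^2(4t-6)$. The two grassmannians appear with the
shifts $0$ and $4d^2(m-t-1)$. By symmetry, the shift of $H$ is half of its
codimension, namely $d^2(2m-2t-3)$. By Lemma \ref{count}, the classes of even
weight $<4(m-t-1)$ span a space of dimension at most $\binom t2$. This space
contains $B$, so it equals $B$.

The weight complementary to that of $y$ is $4t-6-4a<4(m-t-1)$. So it suffices
to show that $\deg(by)=0$ for $b\in B$. We represent one factor $l$ by $P(W)$
and the other by $P(W')$. Since $P(W)\times P(W')$ consists of independent
pairs and meets $\Gamma$ transversally in $H$, the class $y$ is the
push-forward of $(x_1x_2)^a$ from $H$. On $H$ we have $\cT=\cL_1\oplus\cL_2$,
so $b$ restricts to a symmetric polynomial in $x_1,x_2$. Thus $\deg(by)$ is
the coefficient at $(x_1x_2)^{t-1}$ in the product of $x_1+x_2$ and a
symmetric polynomial. It is zero.

We now have a homomorphism $C\to\Num(Q_p)$. By Lemma \ref{tuples}(1), the
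degree of the image of (\ref{socle}) is the coefficient at
$x_1^{p-1}x_2^{p-2}\cdots x_{p-1}$ in $\prod_{i<j}(x_i+x_j)$, which is $1$. So
the homomorphism is injective, and it is bijective by Lemma \ref{count}.
\end{proof}

We identify $\Num(Q_p)$ with $C_{p,t}$. This description is unchanged if $L$
is enlarged without changing $d$ and $t$. Applying $\pi_*$ to the first factor
of (\ref{diagonal}), we find that the incidence variety in $Q_t\times Q_1$ has
the class
\begin{equation}
\label{incidence}
1\otimes l+\sum_{a=0}^{t-1}z_a\otimes x^{t-1-a}.
\end{equation}

\begin{cor}
\label{block}
For $0\leq a\leq t-p$, the incidence correspondence from $Q_p$ to $Q_t$ takes
$[G_p(W_{t-a})]$ to $z_az_{a+1}\cdots z_{a+p-1}$.
\end{cor}

\begin{proof}
The class $[G_p(W)]$ is non-zero. It is killed by every $z(f)$, because
$l=[P(W')]$ and $W\cap W'=0$. So it is a multiple of $z(1)\cdots z(T^{p-1})$,
and by weight it equals this product. Multiplying by $w_p^a$ we get
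$[G_p(W_{t-a})]=z(T^a)\cdots z(T^{a+p-1})$. Now apply Lemma \ref{tuples}(2).
\end{proof}

\section{Rational classes}
\label{rational}

We return to an arbitrary $F$. An extension of $F$ has {\em type} $(d,s)$ if,
over its $2$-special closure, $d$ is the index of $A$ and $s$ is the maximal
reduced dimension of an isotropic right ideal. A pair $(d,s)$ is
{\em admissible} if $s\geq1$ and it is the type of some extension. With an
admissible pair we always associate the notation
$$
m:=n/d,\quad t:=s/d,\quad e:=\gcd(s,\ind_2A)/d,\quad
X:=Y_d\times X_s,\quad U_{d,s}:=U(X).
$$
The number $e$ is a power of $2$ dividing $t$ and $m$. Over $K$, the variety
$X_r$ is stably birational to a generalized Severi-Brauer variety, so by
\cite{Blanchet}
\begin{equation}
\label{reduction}
\ind_2A_{F(X_r)}=\gcd(r,\ind_2A).
\end{equation}

\begin{lemma}
\label{types}
The field $F(X)$ has type $(d,s)$. The motives $U_{d,s}$ are pairwise
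non-isomorphic. If $Z$ is a variety of flags of non-zero isotropic right
ideals and $F(Z)$ has type $(d,s)$, then $U(Z)\simeq U_{d,s}$.
\end{lemma}

\begin{proof}
The type of a field tells exactly which $X_r$ and $Y_r$ have a $0$-cycle of odd
degree over it. If $F'$ has type $(d,s)$, then $X$ has such a cycle over $F'$.
By specialization, so does every complete variety having one over $F(X)$. This
gives the first statement, and the second follows. In the last one, each of
$X$ and $Z$ has a $0$-cycle of odd degree over the function field of the other.
\end{proof}

We fix an admissible pair and a $2$-special closure $L$ of $F(X)$. We write $u$
for the generator $x$ of $\Num(Y_d)$, so that
$\Num(X)=\F_2[u]/(u^m)\otimes C_{t,t}$.

\begin{dfn}
\label{defJ}
We set
$$
J=J_{d,s}:=\{a\in[0,\,t-1]\;|\;\;z_a\in R_{F(Y_d)}(X_s)\},\qquad
S=S_{d,s}:=[0,\,t-1]\setminus J.
$$
\end{dfn}

\begin{lemma}
\label{lifts}
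Let $1\leq p\leq t$, $f\in\F_2[T]$, and $f_u:=f(T+u)$. The elements
$$
\sigma(f_u)\quad\text{and}\quad
z(f_u)+\sum_{a=0}^{t-1}z_a\otimes\sigma(T^{t-1-a}f_u)
$$
of $\Num(X)\otimes C_{p,t}=\Num(X\times X_{dp})$ are lifts of $\sigma(f)$ and
$z(f)$. Here $u$ and $z_a$ belong to the first factor, and $\sigma$ and
$z$ take values in the second.
\end{lemma}

\begin{proof}
The bundle of $A$-homomorphisms between the two tautological ideals on
$Y_d\times X_d$ is defined over $F$. So $f(x+u)$ is rational by (\ref{sum}).
The class (\ref{incidence}) on $X_s\times X_d$ is rational too. We apply the
incidence correspondence from $X_d$ to $X_{dp}$ to the first class and to the
product of the two. The results are the displayed elements, and
$\varepsilon\otimes1$ takes them to $\sigma(f)$ and $z(f)$.
\end{proof}

The elements $\zeta_a:=z\big((T+u)^a\big)\in\Num(X)$, $0\leq a<t$, form
another system of exterior generators over $\F_2[u]/(u^m)$. They are related
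to the $z_a$ by a unitriangular matrix.

\begin{prop}[{cf. \cite[\S4]{Zh}}]
\label{top}
\
\begin{enumerate}
\item $R_{F(Y_d)}(X_s)=\Lambda(J)$.
\item For $a\in J$, there is a homogeneous $\tilde z_a\in R(X)$ with
$\tilde z_a\equiv\zeta_a\pmod{u^e}$.
\item The class $c:=u^{m-e}\prod_{a\in J}z_a$ lies in $R(X)$ and has the
maximal codimension there.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $p=t$, Lemma \ref{lifts} says that the classes $\zeta_b+\zeta'_b$ on
$Y_d\times X_s\times X_s$ are rational; the prime refers to the second copy of
$X_s$. For $y\in R(X)$, multiply $y'$ by $\prod_{b\ne a}(\zeta_b+\zeta'_b)$ and
push forward along the second copy. In this product we may replace each
$\zeta'_b$, $b\ne a$, occurring in $y'$ by $\zeta_b$. The push-forward takes
the coefficient at $\prod_b\zeta'_b$. So the result is
$\partial y/\partial\zeta_a$, and $R(X)$ is stable under these derivations.
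Setting $u=0$, we get (1) from (\ref{fiber}) and Lemma \ref{stable}.

(2) We first check that $u^e\in R(X)$. If $k$ is the $2$-primary part of $t$,
Lemma \ref{lifts} for $p=t$ gives the rational class
$\sigma\big((T+u)^{t-1+k}\big)=\binom{t-1+k}{k}u^k=u^k$ on $X\times X_s$,
which we restrict to $X$ along the diagonal of $X_s$. The bundle of
homomorphisms from the tautological ideal on $Y_d$ to a minimal right ideal of
$A$ has the total Chern class $(1+u)^{(\ind A)/d}$. So $u^{(\ind_2A)/d}$ is
rational as well. The smaller of the two exponents is $e$.

Next, $R_{F(X_s)}(Y_d)$ is generated by $u^e$. Indeed, by (\ref{reduction}), the
$2$-primary part of $A_{F(X_s)}$ is represented by a division algebra of degree
$de$ with trivial corestriction. The Weil transfer of its variety of right
ideals of reduced dimension $d$ is $2$-incompressible by \cite{qweil} (see also
\cite[Theorem 11.2]{KR}). Hence $\cd_2(Y_d)_{F(X_s)}=2d^2(e-1)$. By Proposition
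\ref{multiplicity}(3) over $F(X_s)$, no $u^i$ with $m-e<i<m$ is rational over
$F(X_s)$. As $u^e$ is rational, no $u^i$ with $i<m$ and $e\nmid i$ is.

Write an element of $R(X)$ as a combination of monomials in the $\zeta_a$.
Each coefficient is obtained by applying derivations and then setting all
$\zeta_a$ to $0$. By (\ref{fiber}), it lies in $R_{F(X_s)}(Y_d)$. Therefore
$R(X)$ is contained in the subring $P$ generated by $u^e$ and the $\zeta_a$.
For $a\in J$, (\ref{fiber}) provides a homogeneous $\tilde z_a\in R(X)$
congruent to $z_a$ modulo $u$. Being in $P$, it is congruent to $\zeta_a$
modulo $u^e$.

(3) The class $u$ is rational over $F(Y_d)$ by (\ref{sum}) and (\ref{fiber}).
So the coefficients at the powers of $u$ of any element of $R(X)$ are rational
over $F(Y_d)$. Thus $R(X)\subset\F_2[u]/(u^m)\otimes\Lambda(J)$. The latter ring
equals $\sum_{i<e}u^iR'$, where $R'\subset R(X)$ is generated by $u^e$ and the
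$\tilde z_a$, $a\in J$. Since $\Num(X)=\bigoplus_{i<e}u^iP$ and $R(X)\subset P$,
we get $R(X)=R'$. The $\tilde z_a$ have odd weight and hence square zero. So no
element of $R'$ has higher codimension than $u^{m-e}\prod_{a\in J}\tilde z_a$.
Modulo $u^e$, the element $\tilde z_a\equiv\zeta_a$ is $z_a$ plus a linear
combination of the $z_b$ with $b\in J$ and $b<a$. So this product equals $c$.
\end{proof}

\section{Essential motives and canonical dimension}
\label{motives}

By \cite[Theorem 1.1]{outer}, an indecomposable summand of $M(X_r)$ is a shift
of the upper motive either of a variety of flags of isotropic right ideals, or
of a projective homogeneous $K$-variety viewed over $F$. The {\em essential
motive} $M_r$ is the sum of the summands of the first kind. For split $A$ this
agrees with \cite[Definition 7.5]{gug}.

\begin{thm}
\label{main}
Let $\tau$ be any unitary involution on any central simple $K$-algebra of
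degree $n$, and let $1\leq r\leq n/2$. For an admissible pair $(d,s)$ with
$d\mid r$ and $r\leq s$, set $p:=r/d$.
\begin{enumerate}
\item The complete decomposition of $M_r$ is
$$
M_r\simeq\bigoplus_{(d,s)}\;\bigoplus_{i\geq0}\;
U_{d,s}(d^2i)^{\oplus n_i(d,s)},
$$
where the sum is over all such pairs and $n_i(d,s)$ is the dimension of the
weight $i$ component of the image of
$\partial_S\circ\theta_e:C_{p,t}\to C_{p,t}$, with $S=S_{d,s}$.
\item If $(d,s)$ is the type of $F(X_r)$, then
$$
\cd_2X_r=d^2\Big(2(e-1)+\sum_{a\in S}\big(2(m-2t+a)+1\big)\Big).
$$
The same formula holds for every variety of flags of non-zero isotropic right
ideals whose function field has type $(d,s)$.
\item With $(d,s)$ as in {\rm(2)}, the variety $X_r$ is $2$-incompressible if
and only if $S=[t-p,\,t-1]$ and $p(t-p)=e-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{types}, every indecomposable summand of $M_r$ is a shift of
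some $U_{d,s}$. This includes Tate summands: if there is one, $X_r$ has a
$0$-cycle of odd degree and $U(X_r)$ is itself a Tate motive. We fix an
admissible pair. If $d\nmid r$ or $r>s$, then $X_r$ is anisotropic over $L$,
and $U_{d,s}$ does not occur by Proposition \ref{multiplicity}.

Otherwise $\Num(X_r)=C=C_{p,t}$. Consider the map
\begin{equation}
\label{Psi}
\Psi:=\prod_{a=0}^{t-1}(1+z_a\otimes\partial_a)\circ\theta:\;
C\to\big(\Num(X)/(u^e)\big)\otimes C.
\end{equation}
It is a ring homomorphism, because the $\partial_a$ are derivations and
$z_a^2=0$. By Lemma \ref{lifts}, $\Psi(y)$ is the reduction modulo $u^e$ of a
lift of $y$ when $y$ is one of the generators $\sigma(f)$, $z(f)$. Sums and
products of lifts are lifts, so this holds for all $y$. The class $c$ of
Proposition \ref{top} is killed by $u^e$. Hence $c\tilde y=c\Psi(y)$, and
$\pr_*(c\tilde y)$ is the coefficient of $\Psi(y)$ at
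$u^{e-1}\prod_{a\in S}z_a$. This coefficient is $\partial_S\theta_e(y)$. We
conclude by Proposition \ref{multiplicity}(2).

(2) By Lemma \ref{types}, the varieties in question have the same canonical
$2$-dimension as $X$. It equals $\dim X-\codim c$.

(3) The motive $U_{d,s}=U(X_r)$ occurs in $M_r$, so $\#S\leq p$ by Lemma
\ref{partial}. The sum over $S$ in (2) is therefore at most $p(2m-2t-p)$, with
equality exactly for $S=[t-p,\,t-1]$. As $\dim X_r=d^2p(2m-3p)$, we get
$$
\dim X_r-\cd_2X_r\geq2d^2\big(p(t-p)-(e-1)\big),
$$
with the same case of equality. It remains to see that the right hand side is
non-negative. If $p<t$, then $p(t-p)\geq t-1\geq e-1$. If $p=t$, then $e=1$ by
(\ref{reduction}).
\end{proof}

\section{Hermitian forms}
\label{hermitian}

Here $A$ is split and $\tau$ is adjoint to a hermitian form $h$ of dimension
$n$. Let $\Sigma(h)$ be the set of positive Witt indices of $h$ over the
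extensions of $F$. Extensions of odd degree preserve the Witt index, by
Springer's theorem and \cite[Lemma 9.1]{gug}. So the admissible pairs are the
$(1,s)$ with $s\in\Sigma(h)$. For them $e=1$ and $U_{1,s}=U(X_s)$. We write
$J_s=J_s(h)$ and $S_s=S_s(h)$ for $J_{1,s}$ and $S_{1,s}$. Since $Y_1$ is a
rational variety, $J_s$ is the set of $a$ with $z_a\in R(X_s)$. The Witt index
of $h$ over $F(X_r)$ is the least $s\in\Sigma(h)$ with $s\geq r$. Theorem
\ref{main} and Lemma \ref{partial} give

\begin{cor}
\label{occurs}
For $s\in\Sigma(h)$, a shift of $U(X_s)$ occurs in $M_r$ if and only if
$\#S_s\leq r\leq s$. The variety $X_r$ is $2$-incompressible if and only if
$r\in\Sigma(h)$ and $J_r=\emptyset$.
\qed
\end{cor}

With $s$ running over $\Sigma(h)$, we set
$$
\rho:=\max\{s\;|\;J_s=\emptyset\},\qquad
\mu:=\min\{\#S_s\;|\;J_s\ne\emptyset\},
$$
where $\max\emptyset=0$ and $\min\emptyset=\infty$.

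\begin{thm}
\label{forms}
Let $h$ be any non-degenerate hermitian form of dimension $n$ and let
$1\leq r\leq n/2$. The variety $X_r$ is $2$-incompressible if and only if
$r\leq\rho$. The motive $M_r$ is indecomposable if and only if $r<\mu$.
\end{thm}

\begin{proof}
We claim that $J_s=\emptyset$ for all $s\in\Sigma(h)$ with $s\leq\rho$. Let
$y\in\Ch(X_s)$ have odd codimension. We work with the pair $(1,\rho)$, for
which $c=u^{n-1}$. The class of $y$ in $C_{s,\rho}$ has the lift $1\otimes y$.
By Proposition \ref{multiplicity}(1), the map (\ref{Psi}) therefore takes it to
$1\otimes y$. So this class is killed by all $\partial_a$ and lies in $B$. As
$B$ has only even weights, $y$ is numerically trivial over $F(X_\rho)$. It
stays so over the purely transcendental extension $F(X_\rho\times X_s)$, and
hence it is numerically trivial over $F(X_s)$. The $z_a$ have odd codimension,
so the claim follows.

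Let $r\leq\rho$ and let $s$ be the Witt index of $h$ over $F(X_r)$. Then
$s\leq\rho$, and Corollary \ref{occurs} gives $s=\#S_s\leq r\leq s$. So $X_r$ is
$2$-incompressible. The converse is contained in Corollary \ref{occurs}.

Let $r<\mu$. If $U(X_s)$ occurs in $M_r$, then $\#S_s\leq r\leq s$, which
forces $J_s=\emptyset$ and $s=r$. The map $\partial_{[0,\,r-1]}$ on $C_{r,r}$
has rank $1$, so $M_r$ is indecomposable. Conversely, let $M_r=U(X_r)$. Since
$\dim M_r=\dim X_r$ by \cite[Remark 7.8]{gug}, the variety $X_r$ is
$2$-incompressible. Thus $r\in\Sigma(h)$ and $r\leq\rho$. Any $s$ with
$J_s\ne\emptyset$ exceeds $r$ by the claim, and $U(X_s)$ does not occur in
$M_r$. Hence $\#S_s>r$.
\end{proof}

In particular, all $M_r$ are indecomposable if and only if the maximal
grassmannian is $2$-incompressible. For earlier results on the passage from one
incompressible grassmannian to others, see \cite{gog} and \cite{products}.

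\begin{example}
\label{generic}
Let $h$ be given by the generic hermitian matrix. Up to a purely
transcendental extension, this is the generic form of \cite{gug}. The pairs
consisting of an $s$-dimensional subspace and a hermitian form vanishing on it
make up a vector bundle over $Y_s$. The variety $X_s$ is the generic fiber of
the projection of this bundle to the space of forms. Hence
$\Ch(Y_s)\to\Ch(X_s)$ is surjective. By Lemma \ref{count}, $R(X_s)$ has only
even weights, so that all $J_s$ are empty. Thus $\rho=\lfloor n/2\rfloor$ and
$\mu=\infty$, which is \cite[Theorem 8.1]{gug}.
\end{example}

\section{Orthogonal frames}
\label{frames}

From now on the characteristic of $F$ is not $2$. In particular, its
$2$-special extensions are perfect.

A variety over a $2$-special field is {\em almost complete} if it is open in a
complete variety and the complement is anisotropic. Its $0$-cycle classes have
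a well-defined degree modulo $2$. The property passes to varieties projective
over the given one, and it survives the removal of an anisotropic closed
subvariety.

Let $D$ be a central simple $K$-algebra of degree $d$ with a unitary
involution, and let $Y$ be the Weil transfer of its Severi-Brauer variety. Let
$g$ be the generic hermitian form on the right $D$-module $D$. It is defined
over the function field $F(g)$ of the affine space of all such forms. Let
$\bar\cF$ be the quotient by the symmetric group of the scheme of pairwise
$g$-orthogonal tuples in $Y^d_{F(g)}$. The tuples without isotropic members
are linearly independent. They form the open subvariety $\cF\subset\bar\cF$ of
{\em frames}, which is smooth of dimension $d(d-1)$.

For any family of unordered independent tuples $\{\ell_1,\dots,\ell_d\}$ of
modules of reduced dimension $1$, we write $\cE$ for the bundle of hermitian
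forms on $\bigoplus\ell_i$ which vanish on each $\ell_i$. It has rank $d(d-1)$.

\begin{lemma}
\label{euler}
Let $\Omega$ be a $2$-special extension of $F(g)$ over which $g$ is
anisotropic. Then $\bar\cF\setminus\cF$ is anisotropic over $\Omega$, and
$\deg\eu(\cE)=1$ on $\cF_\Omega$.
\end{lemma}

\begin{proof}
An $\Omega$-point of $\bar\cF\setminus\cF$ is a Galois-stable unordered tuple.
The sum of its isotropic members would be a non-zero totally isotropic
submodule defined over $\Omega$. So there is no such point.

Any hermitian form $g'$ on $D_\Omega$ gives a section of $\cE$ by discarding
the diagonal terms. The section vanishes at the frames which diagonalize the
operator $g^{-1}g'$. We choose $g'$ so that this operator has $d$ distinct
eigenvalues. The zero scheme is then one reduced rational point.
\end{proof}

The next lemma is an analogue of the fact that self-adjoint operators have
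real eigenvalues. It is the reason for taking $g$ generic. We view an
$\Omega$-point of $\cF$ as an \'etale subscheme of degree $d$ in $Y_\Omega$.

\begin{lemma}
\label{real}
Let $L_1$ be a $2$-special extension of $F$ splitting $D$. There is a
$2$-special extension $\Omega$ of $L_1(g)$ such that $g_\Omega$ is anisotropic
and the following holds. If $\Omega'$ is a residue field of an
$\Omega$-rational frame, then every anisotropic complete $L_1$-variety remains
anisotropic over $\Omega'$.
\end{lemma}

\begin{proof}
Over $L_1$, the form $g$ corresponds to the generic hermitian matrix of size
$d$. Diagonalizing, we write $L_1(g)=k_0(\lambda_1,\dots,\lambda_d)$ and
$g\simeq\langle\lambda_1,\dots,\lambda_d\rangle$, where $k_0/L_1$ is purely
transcendental and the $\lambda_i$ are independent variables. Let $k$ be a
$2$-special closure of $k_0$. Anisotropic complete $L_1$-varieties remain
anisotropic over $k$. Let $\Omega$ be the field of Hahn series over $k$ in
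$\lambda_1,\dots,\lambda_d$ with exponents in the lexicographically ordered
group $\Delta=\Z_{(2)}^d$. It is maximally complete, so the degree of a finite
extension is the product of the ramification index and the residue degree.
Hence $\Omega$ is $2$-special.

For a non-zero vector $v$, the valuations of the non-zero terms of
$g(v,v)=\sum\lambda_i\bar v_iv_i$ are distinct modulo $2\Delta$. So exactly one
term dominates, and $g$ is anisotropic. If $g(v,v)$ and $g(v',v')$ have the
same valuation, the dominant terms have the same index $i$. The $i$th term then
dominates in $g(v,v')$ too. So $v$ and $v'$ are not orthogonal.

It suffices to show that the valuation of $\Omega'$ has residue field $k$.
Otherwise $\Omega'$ contains $\Omega'':=k'\Omega$ for a non-trivial finite
extension $k'/k$. The frame exhibits the trace form of a non-degenerate
$1$-dimensional hermitian form over $\Omega'$ as an orthogonal summand of
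$g_\Omega$. Taking the trace to $\Omega''$ first and diagonalizing, we find a
subform of $g_\Omega$ which is the trace form of $\langle a\rangle$ for some
$a\in\Omega''^\times$. Up to a square, $a$ is a product of elements of
$\Omega^\times$ and $k'^\times$. So this subform is proportional to a
non-degenerate form of dimension $[k':k]\geq2$ defined over $k$. It contains
two orthogonal vectors whose values have the same valuation, a contradiction.
\end{proof}

We now define a multiplicative transfer, a variant of those in \cite{FM} and
\cite{weil}. Let $Z$ be a smooth projective variety and $N\to Y$ a smooth
projective morphism. Let $\cF_N$ be the variety of frames with a point of $N$
chosen over each member. It is smooth and projective over $\cF$. The symmetric
group acts freely on the open part of $(Z\times N)^d$ where the images in $Y$
are distinct. Let $(Z\times N)^{(d)}$ be the quotient.

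For an integral cycle $\alpha$ on $Z\times N$, the invariant cycle
$\alpha^{\times d}$ descends to $(Z\times N)^{(d)}$. The class of the descended
cycle depends only on the class of $\alpha$: a rational equivalence is given by
a cycle whose components are flat over $\PS^1$, and its $d$th fiber power over
$\PS^1$ descends as well. Pulling back along the morphism of smooth varieties
$Z\times\cF_N\to(Z\times N)^{(d)}$, $(\xi,\{n_i\})\mapsto\{(\xi,n_i)\}$, we get
a non-additive map
$$
\Nm:\CH(Z\times N)\to\CH(Z\times\cF_N).
$$
It commutes with field extensions. It also commutes with the push-forwards
along $N\to Y$ and $\cF_N\to\cF$. Indeed, the descended powers do so on the
level of cycles, and $Z\times\cF_N\to Z\times\cF$ is a base change of the
smooth projective morphism $(Z\times N)^{(d)}\to(Z\times Y)^{(d)}$.

\section{Generic splitting of the algebra}
\label{splitting}

We keep the assumption on the characteristic. Let $h$ be a hermitian form over
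$F(Y_1)$ to which $\tau$ becomes adjoint. By the definitions, $s\in\Sigma(h)$ if
and only if $(1,s)$ is admissible, and then $J_s(h)=J_{1,s}$. The Isotropy
Theorem \cite{KZ} says that a unitary involution which is isotropic over
$F(Y_1)$ is isotropic over an extension of $F$ of odd degree.

\begin{thm}
\label{descent}
Assume that the characteristic of $F$ is not $2$. A pair $(d,s)$ is admissible
if and only if $s\in\Sigma(h)$ and $d$ divides $\gcd(s,\ind_2A)$. For such a
pair and $0\leq b<s/d$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $b\in J_{d,s}$;
\item[(b)] $[db,\,db+d-1]\subset J_s(h)$;
\item[(c)] $db+d-1\in J_s(h)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L$ be a $2$-special field of type $(d,s)$. By the Isotropy Theorem,
applied to the anisotropic part of $\fh$, and by Springer's theorem, $L(Y_1)$
has type $(1,s)$. Conversely, let $s\in\Sigma(h)$ and $d\mid\gcd(s,\ind_2A)$.
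Over $F(Y_d\times X_s)$, the $2$-primary part of the index of $A$ is $d$ by
\cite{Blanchet}. The second component of the type of this field is $s$, because
$Y_d\times X_s$ has a point over a field of type $(1,s)$.

We now replace $F$ by a $2$-special closure of $F(Y_d)$. By Remark
\ref{harmless} this changes neither $J_{d,s}$ nor $J_{1,s}$. Then $A=\End_DV$
with a division algebra $D$ of degree $d$, to which we apply Section
\ref{frames}. Let $L$ be a $2$-special closure of $F(Y_d\times X_s)$ and let
$L_1$ be a $2$-special closure of $L(Y_1)$. We use the notation $\fh$, $W_k$,
$P(W_k)$ over $L$, and we reserve $x$, $l$, $u$, $z_a$, $\zeta_a$ for the
numerical classes over $L_1$.

Let $\hat z_b\in\Ch((X_s)_L)$ be the image of $[P(W_{t-b})]$ under the incidence
correspondence from $X_d$ to $X_s$. It represents the $b$th generator of the
numerical Chow ring over $L$. Over $L_1$, the variety $P(W_{t-b})$ is the
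grassmannian of $d$-planes in a totally isotropic space of dimension $s-db$.
By Corollary \ref{block}, the numerical class of $\hat z_b$ over $L_1$ is
$z_{db}\cdots z_{db+d-1}$.

Assume (a). Some $y\in\Ch(X_s)$ satisfies
$\deg(y\prod_{b'\ne b}\hat z_{b'})=1$. Computing this degree over $L_1$, we see
that the class of $y$ contains the monomial $z_{db}\cdots z_{db+d-1}$. This
class lies in $\Lambda(J_{1,s})$ by Proposition \ref{top}(1), so (b) holds.
Clearly (b) implies (c).

Assume (c) and set $a:=db+d-1$ and $k:=t-b$. For the pair $(1,s)$ we have
$e=d$. A $D$-line in $V$ gives an imbedding $Y\subset Y_1$, and $u^d=0$ on $Y$.
So Proposition \ref{top}(2) provides $\alpha\in\CH(X_s\times Y)$ whose
numerical class over $L_1$ is $\zeta_a$. We extend $\Nm(\alpha)$ to
$X_s\times\bar\cF$ in any way and push it forward. This gives a class
$$
\nu\in\Ch\big((X_s)_{F(g)}\big)=\Ch(X_s)
$$
of codimension $d\big(2(n-2s+a)+1\big)-d(d-1)=\codim\hat z_b$. To get (a), it
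suffices to prove that
\begin{equation}
\label{goal}
\deg(\nu\xi)=\deg(\hat z_b\xi)
\end{equation}
for every $\xi\in\Ch((X_s)_L)$ of complementary codimension. By Lemma
\ref{euler}, the left hand side equals $\deg(\Nm(\alpha)\xi)$, computed on
$X_s\times\cF$ over any $2$-special extension of $L(g)$ over which $g$ is
anisotropic. We proceed in three steps.

\medskip
{\em Step 1: a model for $\alpha$ over $L$.}
Choose a surjective $D$-linear map $\phi:W_k\to D$. Let
$N\subset X_1\times Y$ be the $L$-variety of pairs $(\ell,y)$ with
$\ell\subset W_k$ and $\phi(\ell)\subset y$. It is smooth and projective over
$Y$. Over $L_1$, the condition $\ell\subset W_k$ defines the class $lx^{db}$.
The second condition is the transversal vanishing of a section of
$\Hom_D(\ell,D/y)$. This bundle has rank $2(d-1)$ and total Chern class
$(1+x)^d/(1+x+u)$. Since $d$ is a power of $2$ and $u^d=0$, we get
$$
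[N]=lx^{db}(x+u)^{d-1}=l(x+u)^a.
$$
Let $\hat N\subset X_s\times N$ be the variety of triples $(I,\ell,y)$ with
$\ell\subset I$, and let $\alpha_0\in\CH((X_s\times Y)_L)$ be the push-forward
of $[\hat N]$. Its numerical class over $L_1$ is $\zeta_a$.

\medskip
{\em Step 2: $\alpha$ may be replaced by $\alpha_0$.}
By Lemma \ref{good}, over $L_1$ the difference $\alpha-\alpha_0$ is the
push-forward of a class $\beta$ on $X_s\times Y\times Z'$, where $Z'$ is smooth,
projective, and anisotropic. We may take $\beta$ integral, adding the component
$\Spec(K\otimes_FL_1)$ to $Z'$ to account for multiples of $2$. Let
$N':=Y\sqcup(Y\times Z')$. Then $\cF_{N'}=\cF\sqcup\cF'$, where on $\cF'$ some
member of the frame carries a point of $Z'$. Applying $\Nm$ to the class
$(\alpha_0,\beta)$ on $X_s\times N'$, we see that $\Nm(\alpha)-\Nm(\alpha_0)$ is
a push-forward from $X_s\times\cF'$. Over the field $\Omega$ of Lemma
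\ref{real}, the variety $\cF'$ is anisotropic. Hence
$$
\deg(\Nm(\alpha)\xi)=\deg(\Nm(\alpha_0)\xi).
$$
By Lemma \ref{euler}, the right hand side is the degree of any extension of
$\Nm(\alpha_0)\xi$ to $X_s\times\bar\cF$ over $L(g)$. So we may compute it over
a $2$-special closure $\Omega_0$ of $L(g)$. Over $\Omega_0$ the algebra $D$ is
a division algebra, and in particular $g$ is anisotropic.

\medskip
{\em Step 3: computation for $\alpha_0$.}
We work over $\Omega_0$. We have $\deg(\Nm(\alpha_0)\xi)=\deg(\Nm([\hat N])\xi)$,
the latter computed on $X_s\times\cF_N$. Let $\cF^\circ\subset\cF_N$ be the open
subvariety where the modules $\ell_1,\dots,\ell_d$ are independent. At a
rational point of $\cF_N$, their sum is a non-zero $D$-subspace of $W_k$, so it
has reduced dimension at least $d$. Thus $\cF^\circ$ contains all the rational
points. It is almost complete, and we may compute on $X_s\times\cF^\circ$. The
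sum of the $\ell_i$ defines a morphism $\psi:\cF^\circ\to P(W_k)\subset X_d$.

Let $\cC$ be the variety of unordered independent $d$-tuples of points of
$X_1$. The form $\fh$ gives a section of $\cE$ on $\cC$. By Lemma
\ref{tuples}(1), applied over a splitting field, its zero scheme $\cC_0$ is
smooth of the expected codimension. The sum gives a smooth morphism
$\cC_0\to X_d$. The incidence variety in $X_s\times X_1$ is smooth over both
factors. Hence the $d$ conditions $\ell_i\subset I$ are transversal on
$X_s\times\cC$. They cut out the inverse image $\cI\subset X_s\times\cC_0$ of
the incidence variety in $X_s\times X_d$. By functoriality of pull-backs, the
restriction of $\Nm([\hat N])$ to $X_s\times\cF^\circ$ is the pull-back of
$[\cI]\in\CH(X_s\times\cC)$. Since $W_k$ is totally isotropic,
$\cF^\circ\to\cC$ factors through $\cC_0$. The self-intersection formula
\cite[Corollary 6.3]{Fulton} now gives
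$$
\deg(\Nm([\hat N])\xi)=\deg\big(\eu(\cE)\cdot\psi^*\xi'\big).
$$
Here the $0$-cycle class $\xi'$ is the restriction to $P(W_k)$ of the image of
$\xi$ under the incidence correspondence from $X_s$ to $X_d$. By the definition
of $\hat z_b$, we have $\deg\xi'=\deg(\hat z_b\xi)$.

Choose a completion of $\cF^\circ$ with anisotropic boundary to which $\psi$
extends. Extending $\eu(\cE)$ to it and using the projection formula, we find
$\delta\in\F_2$ such that $\deg(\eu(\cE)\cdot\psi^*\eta)=\delta\deg\eta$ for all
$\eta\in\Ch_0(P(W_k))$. Consider the open set of lines in $P(W_k)$ which $\phi$
maps isomorphically onto $D$. Given such a line and a frame $\{y_i\}$, the
$\ell_i$ must be the preimages of the $y_i$ in the line. So over this open set
$\psi$ is a trivial fibration with fiber $\cF$, and $\cE$ restricts on a fiber
to the bundle of Lemma \ref{euler}. Taking for $\eta$ a rational point of this
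set, we get $\delta=1$. This proves (\ref{goal}).
\end{proof}

Combining Theorems \ref{main} and \ref{descent}, we obtain

\begin{cor}
\label{formula}
In characteristic $\ne2$, the multiplicities in the complete decomposition of
$M_r$ depend only on $n$, $r$, $\ind_2A$, and the family
$(J_s(h))_{s\in\Sigma(h)}$. If $d=\gcd(r,\ind_2A)$ and $s$ is the least element
of $\Sigma(h)$ with $s\geq r$, then
$$
\cd_2X_r=2d\big(\gcd(s,\ind_2A)-d\big)+
\sum_{\substack{a\in S_s(h)\\ d\,\mid\,a+1}}d\big(2(n-2s+a)+2-d\big).\qed
$$
\end{cor}

In one case the sets disappear from the answer.

\begin{cor}
\label{power}
In characteristic $\ne2$, assume that $\tau$ stays anisotropic over all
extensions of odd degree. If $r$ divides $\ind_2A$ and $s$ is as above, then
$$
\cd_2X_r=\dim X_r-2r\big(s-\gcd(s,\ind_2A)\big).
$$
\end{cor}

\begin{proof}
Here $d=r$ and $p=1$. If $S=S_{d,s}$ were empty, $X_s$ would have a $0$-cycle of
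odd degree over $F(Y_d)$. Then $h$ would be isotropic, contrary to the Isotropy
Theorem. Since $U_{d,s}$ occurs in $M_r$ without shift, the image of
$\partial_S$ contains $1$. For $p=1$ this forces $S=\{t-1\}$. Now apply Theorem
\ref{main}(2).
\end{proof}

\begin{example}
\label{deg4}
In Corollary \ref{power}, let $n=4$, let $A$ be non-split, and let $h$ have
trivial discriminant. Then $\Sigma(h)=\{2\}$. We get $\cd_2X_1=5$ and
$\cd_2X_2=4$, so both varieties are $2$-incompressible. Over $F(Y_1)$, both have
canonical $2$-dimension $3$. Moreover, $X_1$ is $2$-incompressible although the
Witt index over $F(X_1)$ is $2$. By Corollary \ref{occurs}, this cannot happen
for a hermitian form.
\end{example}

\end{document}
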